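\documentclass[pra,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Currents that persist for all times in a ring of Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of circular currents in a Bose-Hubbard ring is analyzed for the exact quantum dynamics and for infinite times. It is proved that, for all couplings outside a set of Hausdorff dimension zero, the number of atoms that leave the moving condensate stays bounded, uniformly in time and in the atom number $N$, if and only if the current is dynamically stable. Thermodynamical stability is not needed. The flow also survives any initial perturbation involving at most $N^{\gamma}$ atoms, $\gamma<1$. The largest and the mean depletion are obtained in closed form as $N\to\infty$, exact current-carrying eigenstates are constructed, and the reversal of the flow by tunneling is discussed.
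\end{abstract}

\maketitle

\section{Introduction}

A superfluid set in motion around a ring can keep flowing for a very long time. Such currents have been prepared with atomic condensates, both in smooth toroidal traps \cite{ryu} and in rings cut by several barriers \cite{pezze}. These gases are small and well isolated, so it is natural to ask whether their own Schr\"odinger equation ever lets the current decay.

For a ring of $M$ identical condensates coupled by tunneling, Paraoanu \cite{par} classified the currents by linearizing around them (see also Ref.~\cite{niu}). A current is dynamically stable if its Bogoliubov energies are real, and thermodynamically stable if they are also positive. Only currents of the second kind, which have circulation $|q|<M/4$, were identified as persistent. Neither criterion answers the question above. If the energies have both signs, the nonlinear terms can create quasiparticles at no cost, and even a local minimum of the energy can be emptied by tunneling.

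In this paper we show that dynamical stability alone decides the matter. We fix $M$ and the ratio $g$ of the mean-field energy to the tunneling energy, and we allow any number $N$ of atoms. For almost every $g$ at which the current is dynamically stable, the depletion never exceeds a constant times one plus its initial value, provided that at most $N^\gamma$ atoms, $\gamma<1$, are initially outside the condensate. The constant depends neither on time nor on $N$ [Eq.~(\ref{main})]. For an initially pure condensate we find the sharp bound [Eq.~(\ref{sharp})]. No such bound exists for dynamically unstable or marginal currents.

Two lines of earlier work bear on this result. The first is semiclassical and numerical. Arwas, Vardi, and Cohen \cite{avc} pointed out that invariant tori protect the flow for $M=3$, whereas larger rings are open to Arnold diffusion. Arwas and Cohen found decay at nonlinear resonances \cite{ac17}, and argued that quantum localization can maintain the flow in spite of Arnold diffusion \cite{ac16}. In the recent study \cite{rajat}, the existence of condensed eigenstates rests on Percival's conjecture and on numerical spectra. We prove both the localization and the existence of these eigenstates.

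The second line is rigorous. Plane waves of the classical nonlinear Schr\"odinger equation, and of its discretization, are stable for polynomially long times under a nonresonance condition \cite{fgl}. Bogoliubov dynamics has been justified for fixed times \cite{lns}, and recently, for a confined gas, with an error that grows linearly in time \cite{bbm}. The estimates of Ref.~\cite{nrs} are uniform in time, but they need dispersion, which a finite ring lacks. Excited condensates are known to give approximate eigenstates \cite{ns}, but an approximate eigenstate need not be close to any exact one \cite{arnold}.

To reach infinite times we follow the motion of the energy levels as a parameter changes. This idea is due to Hassell \cite{hassell}. Gomes and Hassell \cite{gh} combined it with a normal form to place a positive fraction of a subsequence of eigenfunctions on an invariant torus, for two degrees of freedom. The new ingredient here is an inequality, proved in the Appendix: at the energy of the current, only states close to the current or to its mirror image can have small number fluctuations. It forces all competing levels to sweep quickly past those of the condensate as $g$ varies, whether their dynamics is regular or chaotic.

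\section{The model}

We consider $N$ bosons on $M\ge3$ sites, with
\[
H=-t\sum_{j}\bigl(e^{i\theta}a^\dagger_{j+1}a_j+{\rm H.c.}\bigr)
+\frac w2\sum_j \hat n_j(\hat n_j-1),
\]
where $\hat n_j=a_j^\dagger a_j$ and $j$ is taken modulo $M$. The phase $\theta$ describes a possible rotation of the ring; Ref.~\cite{par} has $\theta=0$. We define $g=Nw/(Mt)>0$, set $\hbar=t=1$, and denote time by $\tau$.

Let $\kappa_k=2\pi k/M$, $b_k=M^{-1/2}\sum_je^{-i\kappa_kj}a_j$, and $N_k=b_k^\dagger b_k$. We fix a circulation $q$, write $p=\kappa_q-\theta$, and call $\Omega$ the state with $N_q=N$. Up to a constant, which we drop,
\begin{align}
H&=\sum_{k\ne0}e_kN_{q+k}+gW,\label{H}\\
W&=\frac{M}{2N}\sum_j\Bigl(\hat n_j-\frac NM\Bigr)^2
=\frac1{2N}\sum_{k\ne0}\rho_k\rho_{-k},\label{W}
\end{align}
with $e_k=2\cos p-2\cos(p+\kappa_k)$ and $\rho_k=\sum_lb_l^\dagger b_{l+k}$. The quasimomentum $\sum_llN_l$ is conserved modulo $M$.

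If $M\theta/\pi$ is an integer and $\sin p\neq0$, there is a \emph{mirror mode} $\bar q\ne q$ with $\kappa_{\bar q}-\theta\equiv-p\pmod{2\pi}$. For $\theta=0$ it is $\bar q=-q$. The reflection $\Pi:b_l\mapsto b_{q+\bar q-l}$ then commutes with $H$. We define the depletion as
\begin{equation}
D=\begin{cases}N-N_q&\text{without a mirror mode},\\
N-\max(N_q,N_{\bar q})&\text{with a mirror mode}.\end{cases}
\end{equation}
The current is $J=(2/M)\sum_lN_l\sin(\kappa_l-\theta)$, so $|J|$ differs from $(2N/M)|\sin p|$ by at most $4D/M$. The sign of $J$ is the subject of Sec.~\ref{reversal}.

As in Ref.~\cite{lns}, we label the states $|m\rangle$ by the occupations $m_k=N_{q+k}$, $k\ne0$. The Hilbert space becomes the subspace $\cN\le N$ of the Fock space $\cF$ of $M-1$ modes $c_k$, where $\cN=\sum_kc_k^\dagger c_k$, and $\Omega$ becomes the vacuum. We write $|m|=\sum_km_k$ and denote the subspace $\cN\le\ell$ by $\cF_\ell$. In this representation
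\[
\rho_k=\sqrt{N-\cN}\,c_k+c_{-k}^\dagger\sqrt{N-\cN}
+\sum_{l\ne0,-k}c_l^\dagger c_{l+k}.
\]
Setting the square root to zero for $\cN>N$ extends $H$ to $\cF$ and leaves $\cF_N$ invariant.

Put $h=N^{-1/2}$ and $\|\phi\|_\alpha=\|(\cN+1)^\alpha\phi\|$. Taylor's formula for the square root gives, for each $r$ and some finite $r'$,
\begin{equation}
\Bigl\|\Bigl(H-\sum_{n=0}^rh^nH_n\Bigr)\phi\Bigr\|
\le C\sum_{n=r+1}^{r'}h^n\|\phi\|_{1+n/2}.\label{exp}
\end{equation}
Here $H_n$ is a polynomial in $c,c^\dagger$ of degree at most $n+2$, which conserves quasimomentum and does not depend on $N$. The term $H_1$ contains only monomials $c^\dagger cc$ and $c^\dagger c^\dagger c$, and
\[
H_0=\sum_{k\neq0}\Bigl[e_kc_k^\dagger c_k
+\frac g2(c_k+c_{-k}^\dagger)(c_{-k}+c_k^\dagger)\Bigr].
\]

Let us recall the linear theory \cite{par}. With
\begin{equation}
\epsilon_k=2\cos p\,(1-\cos\kappa_k),\quad
\omega_k^2=\epsilon_k(\epsilon_k+2g),
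\end{equation}
the Heisenberg equations of $H_0$ show that the mean of $\cN$ in $e^{-iH_0\tau}\Omega$ is
\begin{equation}
D_B(\tau)=\sum_{k\ne0}\frac{g^2\sin^2\omega_k\tau}{\omega_k^2}.
\end{equation}
We call the current dynamically stable if all $\omega_k^2>0$, and denote the set of such $g$ by $\cS$. It consists of all $g>0$ if $\cos p>0$, and otherwise of
\begin{equation}
0<g<|\cos p|\,[1-\cos(2\pi/M)].
\end{equation}

For $g\in\cS$ we give $\omega_k$ the sign of $\epsilon_k$. Let $\tanh2\beta_k=-g/(\epsilon_k+g)$, $u_k=\cosh\beta_k$, and $v_k=\sinh\beta_k$, so that $2u_kv_k=-g/\omega_k$. The unitary operator $B=\exp[\frac12\sum_k\beta_k(c_k^\dagger c_{-k}^\dagger-c_kc_{-k})]$ satisfies $B^\dagger c_kB=u_kc_k+v_kc_{-k}^\dagger$, and
\begin{align}
Z_0&\equiv B^\dagger H_0B={\rm const}+\sum_{k\ne0}E_kc_k^\dagger c_k,\nonumber\\
E_k&=2\sin p\sin\kappa_k+\omega_k.
\end{align}
Nothing will be assumed about the signs of the $E_k$.

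We will often use a standard bound. Suppose that an anti-Hermitian operator $Y$ changes $\cN$ by a bounded amount and obeys $\|Y\phi\|\le C\|\phi\|_1$. Then the expectation of $[(\cN+1)^{2\alpha},Y]$ is bounded by $C_\alpha\|\phi\|_\alpha^2$, and Gronwall's inequality gives
\begin{equation}
\|e^{\sigma Y}\phi\|_\alpha\le C_\alpha\|\phi\|_\alpha
\qquad(|\sigma|\le1,\ \alpha\ge0).\label{gron}
\end{equation}
This applies to $B$, and to $e^{-iH_0\tau}$ at fixed $\tau$.

\section{Stability analysis}

Throughout, $M$, $q$, and $\theta$ are fixed and $N$ is large. Constants never depend on $N$, and from Sec.~\ref{normal} on they do not depend on $\tau$. The symbol $O(N^{-\infty})$ means smaller than every power of $1/N$.

\subsection{Unstable currents}

For fixed $\tau$ and any $g>0$, Duhamel's formula with Eqs.~(\ref{exp}) and (\ref{gron}) gives $\|e^{-iH\tau}\Omega-e^{-iH_0\tau}\Omega\|=O(h)$. Since $D=\cN$ on $\cF_{N/2}$, Fatou's lemma yields
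\begin{equation}
\liminf_{N\to\infty}\av{D}_\tau\ge D_B(\tau)\label{fatou}
\end{equation}
for the initial state $\Omega$. If $g\notin\cS$, some $\omega_k^2\le0$, and $D_B$ grows exponentially or as $\tau^2$. \emph{Thus, for every $g\notin\cS$, $\sup_\tau\av D_\tau\to\infty$ as $N\to\infty$.} From now on $g\in\cS$.

\subsection{Resonances and normal form}\label{normal}

A monomial that changes the occupations by an integer vector $\nu$ changes $Z_0$ by $\nu\cdot E=\sum_k\nu_kE_k$. We call it \emph{neutral} if it preserves all the sums $s_k=m_k+m_{-k}$. Neutral monomials can be resonant for every $g$. They are the analog of the terms that preserve the super-actions in Ref.~\cite{fgl}.

If $\nu$ is not neutral, $\nu\cdot E$ is a constant plus a nontrivial combination of $\omega_1,\dots,\omega_{\lfloor M/2\rfloor}$. The Taylor series of these functions at $g=0$ have the distinct radii of convergence $|\epsilon_k|/2$. Hence the combination is not constant, and the zeros of $\nu\cdot E$ in $\cS$ are isolated. Let $\cE_0$ be the countable set of all such zeros. For $g\notin\cE_0$, states $|m\rangle$ with equal $Z_0$ have equal $s_k$, and $\omega_1,\dots,\omega_{\lfloor M/2\rfloor}$ are rationally independent.

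Fix $\gamma\in(0,1)$ and an integer $A\ge M+4$. Put $L=N^{(1+\gamma)/2}$, and choose $r\ge2$ so that
\[
L\,(L/N)^{(r+1)/2}=o(N^{-2A}).
\]
Let $I\subset\cS$ be a compact interval on which $\nu\cdot E\ne0$ for all non-neutral $\nu$ with $\sum_k|\nu_k|\le r+2$. The estimates of this subsection and the next are uniform in $g\in I$.

We construct a quantum Birkhoff normal form \cite{sj}. That is, we seek an anti-Hermitian $X=\sum_{n=1}^rh^nX_n$ such that $e^{-X}B^\dagger HBe^X$ agrees, as a formal series through order $h^r$, with an operator
\begin{equation}
Z=Z_0+hZ_1+\dots+h^rZ_r
\end{equation}
made of neutral monomials. At order $n$ the equation is $[Z_0,X_n]+Y_n=Z_n$, where the Hermitian polynomial $Y_n$ is known from the earlier orders. We take for $Z_n$ the neutral part of $Y_n$, and we obtain $X_n$ by dividing each remaining monomial by $-\nu\cdot E$.

A commutator lowers the sum of the degrees by two. By induction, $X_n$ and $Z_n$ have degree at most $n+2$, conserve quasimomentum, and are smooth on $I$. Also, $Z$ commutes with $\cN$, and $Z_1=0$ because neutral monomials have even degree.

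To pass from formal series to operators, let $\tilde X$ be the compression of $X$ to $\cF_N$, extended by zero, and define the unitary operator $V=Be^{\tilde X}$. On the subspace $\cN=\ell\le N$ the norm of $\tilde X$ is at most $Ch(\ell+1)^{3/2}$. Therefore Eq.~(\ref{gron}) holds for $e^{\sigma\tilde X}$, $V$, and $V^\dagger$, uniformly in $N$. Moreover,
\begin{equation}
\|(V-B)|m\rangle\|_\alpha\to0\label{VB}
\end{equation}
for every fixed $m$ and $\alpha$.

Take a unit vector $\phi\in\cF_L$. By Eq.~(\ref{gron}), the parts of $e^{\sigma\tilde X}\phi$ and $V\phi$ with $\cN\ge N/2$ are $O(N^{-\infty})$ in every norm $\|\cdot\|_\alpha$. Insert Eq.~(\ref{exp}) in $e^{-\sigma\tilde X}B^\dagger HBe^{\sigma\tilde X}\phi$, and expand the polynomial part in $\sigma$ to order $r$, with integral remainder. In the nested commutators $\tilde X$ can be replaced by $X$ at the cost $O(N^{-\infty})$. At $\sigma=1$ the terms through $h^r$ add up to $Z\phi$. Each of the finitely many others is bounded by $Ch^n\|\phi\|_{1+n/2}$ with $n>r$. Hence
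\[
\|(HV-VZ)\phi\|\le CL\,(L/N)^{(r+1)/2}.
\]

Let $U_0$ be the restriction of $\one(\cN<N/2)V$ to $\cF_L$. The operator $U=U_0(U_0^\dagger U_0)^{-1/2}$ is an isometry into the physical space. It conserves quasimomentum and differs from $V$ by $O(N^{-\infty})$ in all the norms above.

If there is a mirror mode we need two copies of this construction. We then put $\cG_\ell=\cF_\ell\oplus\cF_\ell$ and
\[
\cU(\xi_+,\xi_-)=U\xi_++\Pi U\xi_- .
\]
The two terms are orthogonal, and operators on $\cF$ act on both copies. Without a mirror mode we put $\cG_\ell=\cF_\ell$ and $\cU=U$, and the second copy is to be ignored everywhere. In either case $\cU$ is an isometry defined on $\cG_L$, and
\begin{gather}
\|H\cU-\cU Z\|\le N^{-2A},\qquad\|\partial_g\cU\|\le CN,\label{inter}\\
C_\alpha^{-1}\|\xi\|_\alpha\le\|(D+1)^\alpha\cU\xi\|\le C_\alpha\|\xi\|_\alpha.\label{equiv}
\end{gather}
The bound on the derivative holds because $\|\partial_g\tilde X\|\le CN$ and $B^\dagger\partial_gB$ is quadratic.

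Finally, let $\Psi$ be a unit vector supported on $D\le d<N/2$. Write it as $\Psi_++\Pi\Psi_-$ with $\Psi_\pm\in\cF_d$, and truncate $V^\dagger\Psi_\pm$ to $\cF_R$, where $R\le L$. Equation~(\ref{gron}) then gives
\begin{equation}
{\rm dist}(\Psi,\cU\cG_R)\le C_\alpha\Bigl(\frac{d+1}{R+1}\Bigr)^{\alpha}+O(N^{-\infty}).\label{compl}
\end{equation}

\subsection{Level crossings}

Equation~(\ref{inter}) controls the motion only for $\tau\ll N^{2A}$. Later on, a level of $Z$ could mix with an unrelated level of nearly the same energy. We now show that this happens for very few $g$. The tool is the inequality
\begin{equation}
\av D_\psi\le C_0\bigl(1+\av W_\psi+\mu^2/N\bigr),\label{key}
\end{equation}
which is proved in the Appendix for every unit vector $\psi$ and real $\mu$ with $\|(H-\mu)\psi\|\le1/N$.

Let $\Lambda$ be a large integer, to be fixed below. Call an integer $\ell\ge0$ admissible if $R=\Lambda(\ell+1)\le L$. Let $P=P_\ell$ be the projection on $\cU\cG_R$, and let $Q=Q_\ell=1-P$. Since $Z$ preserves $\cG_R$, we have $\|QHP\|\le N^{-2A}$.

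Let $\lambda(g)$ be one of the ordered eigenvalues of $Z$ on the smaller space $\cG_\ell$. Let $\mu(g)$ be one of the ordered eigenvalues of $QHQ$ on the range of $Q$; these are the lowest eigenvalues of the smooth matrix $QHQ+N^2P$. Both functions are Lipschitz. The degrees of the $Z_n$ imply that, almost everywhere,
\begin{equation}
|\lambda|,\ |\partial_g\lambda|\le C_1(\ell+1).\label{slow}
\end{equation}

Wherever $\mu$ is differentiable, first-order degenerate perturbation theory gives a unit eigenvector $\psi=Q\psi$ such that $\partial_g\mu$ is the expectation of $\partial_g(QHQ+N^2P)$ in $\psi$. Since $Q(\partial_gQ)Q=0$,
\begin{align}
\partial_g\mu&=\av W_\psi+2\,{\rm Re}\,\av{(\partial_gQ)\psi|PHQ\psi}\nonumber\\
&=\av W_\psi+O(N^{1-2A}).\label{hf}
\end{align}

By Eq.~(\ref{compl}) there is a $c_0>0$, independent of $\ell$ and $\Lambda$, such that $\|Q\,\one(D\le c_0R)\|\le1/2$ once $\Lambda$ is large. Therefore $\av D_\psi\ge3c_0R/4$. Also $\|(H-\mu)\psi\|=\|PHQ\psi\|\le1/N$, so Eq.~(\ref{key}) applies. If $|\mu-\lambda|<1$, then $\mu^2/N\le\ell+1$ by Eq.~(\ref{slow}), and we obtain
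\[
\av W_\psi\ge\Bigl(\frac{3c_0\Lambda}{4C_0}-2\Bigr)(\ell+1).
\]
We fix $\Lambda$ so that the factor in front of $\ell+1$ exceeds $C_1+2$. Equations~(\ref{slow}) and (\ref{hf}) then give
\begin{equation}
\partial_g(\mu-\lambda)\ge1
\end{equation}
almost everywhere on the set where $|\mu-\lambda|<1$.

The difference $\mu-\lambda$ can thus cross the window $[-N^{-A},N^{-A}]$ only once, and it does so within an interval of length at most $2N^{-A}$. The Hilbert space has dimension at most $(N+1)^{M-1}$, so there are fewer than $N^{2M}$ choices of $\ell$, $\lambda$, and $\mu$. Consequently,
\begin{equation}
|\mu-\lambda|>N^{-A}\quad\text{for all such choices},\label{gap}
\end{equation}
unless $g$ lies in one of at most $N^{2M}$ intervals of length $2N^{-A}$.

Let $\cE(\gamma,A,I)$ be the set of $g\in I$ for which Eq.~(\ref{gap}) fails for infinitely many $N$. The sum $\sum_NN^{2M-Ax}$ converges for $x>(2M+1)/A$, so this set has Hausdorff dimension at most $(2M+1)/A$. We define
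\begin{equation}
\cE=\cE_0\cup\bigcup_\gamma\bigcap_A\bigcup_I\cE(\gamma,A,I),
\end{equation}
where $\gamma$ and the endpoints of $I$ are rational. This set has Hausdorff dimension zero, and in particular zero measure.

For each $\gamma$ and $A$, every $g\in\cS\setminus\cE_0$ lies in an allowed interval $I$. So if $g\in\cS\setminus\cE$ and $\gamma$ is rational, we can choose $A$ and $I$ such that Eq.~(\ref{gap}) holds for all large $N$. We make this choice in what follows.

\subsection{Stability for all times}

Suppose that a unit vector $\psi$ satisfies $\|(H-\lambda)\psi\|\le N^{-2A}$, where $\lambda$ is an eigenvalue of $Z$ on $\cG_\ell$. The identity
\[
(QHQ-\lambda)Q\psi=Q(H-\lambda)\psi-QHP\psi
\]
and Eq.~(\ref{gap}) imply
\begin{equation}
\|Q_\ell\psi\|\le2N^{-A}.\label{trap}
\end{equation}
The hypothesis on $\psi$ is preserved by the exact evolution, and it holds for the images under $\cU$ of the eigenvectors of $Z$ in $\cG_\ell$. Expanding in these eigenvectors, we find for every $\xi\in\cG_\ell$ and all $\tau$
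\begin{equation}
\|Q_\ell e^{-iH\tau}\cU\xi\|\le\frac{2\sqrt{\dim\cG_\ell}}{N^{A}}\|\xi\|\le\frac{\|\xi\|}{N^4}.\label{trap2}
\end{equation}

Let $\ell_*$ be the largest admissible $\ell$. For a unit vector $\xi\in\cG_{\ell_*}$ define
\[
\eta(\tau)=\cU^\dagger e^{-iH\tau}\cU\xi .
\]
By Eq.~(\ref{trap2}), $e^{-iH\tau}\cU\xi=\cU\eta(\tau)+O(N^{-4})$. Splitting $\xi$ at $\cN=\ell$, we also get, for every admissible $\ell$,
\[
\|\one(\cN>\Lambda(\ell+1))\,\eta(\tau)\|\le\|\one(\cN>\ell)\,\xi\|+N^{-4}.
\]
For the other $\ell$ the left side vanishes. We square these inequalities and sum them over the admissible $\ell$, with weights $1$ or $\ell+1$. The result is
\begin{equation}
\|\eta(\tau)\|_\alpha\le C\|\xi\|_\alpha\qquad(\alpha=\tfrac12,\,1).\label{mom}
\end{equation}

Since $\ell_*\sim L/\Lambda$, Eq.~(\ref{compl}) shows that every state supported on $D\le N^\gamma$ equals $\cU\xi+O(N^{-\infty})$ for some $\xi\in\cG_{\ell_*}$. It remains to combine Eqs.~(\ref{equiv}) and (\ref{mom}). The finitely many small $N$ are covered by the bound $D\le N$.

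In conclusion, \emph{for every $g\in\cS\setminus\cE$ and every $\gamma<1$ there is a constant $C$ such that}
\begin{equation}
\sup_{\tau\in\mathbb R}\av D_\tau\le C\bigl(1+\av D_0\bigr)\label{main}
\end{equation}
\emph{for all $N$ and all initial states supported on $D\le N^\gamma$.}

\subsection{Depletion of a pure condensate}

For the initial state $\Omega$ the bound can be made sharp. In this case $\xi\to(B^\dagger\Omega,0)$ as $N\to\infty$, and $\|\eta(\tau)\|_1\le C$. The squeezed vacuum $B^\dagger\Omega$ is a superposition of \emph{paired} states, those with $m_k=m_{-k}$ for all $k$, and it has $\av{m_k}=v_k^2$.

Consider first a fixed $m$, and let $\eta^m(\tau)$ correspond to $\xi=(|m\rangle,0)$. Up to $N^{-4}$, it stays in $\cG_R$ with $R=\Lambda(|m|+1)$, a space that does not depend on $N$. Equation~(\ref{inter}) and the conservation of $\|(H-\lambda)\psi\|$ give, for any real $\lambda$,
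\begin{equation}
\|(Z-\lambda)\eta^m(\tau)\|\le\|(Z-\lambda)|m\rangle\|+2N^{-2A}.\label{width}
\end{equation}
On $\cG_R$ we have $Z=Z_0+O(h^2)$. Taking for $\lambda$ the value of $Z_0$ on $|m\rangle$, we see that $\eta^m(\tau)$ stays within $O(h^2)$ of one eigenspace of $Z_0$. Since $g\notin\cE_0$, all the $s_k$ keep their initial values on this eigenspace.

Now approximate $B^\dagger\Omega$ by finite sums of states $|m\rangle$. It follows that the distribution of the $s_k$ in $\eta(\tau)$ tends to that in $B^\dagger\Omega$, uniformly in $\tau$. The second moments are bounded, so
\begin{equation}
\av{m_k+m_{-k}}_{\eta(\tau)}\to2v_k^2\quad\text{uniformly in }\tau.\label{sk}
\end{equation}
The same bound, with Eqs.~(\ref{gron}) and (\ref{VB}), allows us to replace $\cU^\dagger D\cU$ by $B^\dagger\cN B$ in $\av D_\tau$. Here
\[
B^\dagger\cN B=\sum_{k\ne0}\bigl[(u_k^2+v_k^2)m_k+v_k^2
+u_kv_k(c_kc_{-k}+{\rm H.c.})\bigr].
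\]
Therefore, uniformly in $\tau$,
\begin{equation}
\av D_\tau=\sum_{k\ne0}2u_kv_k\bigl[u_kv_k+{\rm Re}\av{c_kc_{-k}}_{\eta(\tau)}\bigr]+o(1).\label{Dt}
\end{equation}

By the Cauchy-Schwarz inequality, $|\av{c_kc_{-k}}|^2\le\av{m_k}(\av{m_{-k}}+1)$. We may label the pair so that $\av{m_k}\le\av{m_{-k}}$, and then Eq.~(\ref{sk}) bounds the right side by $u_k^2v_k^2+o(1)$. Thus $\av D_\tau\le\sum_k4u_k^2v_k^2+o(1)$. The frequencies are rationally independent, so $\sup_\tau D_B(\tau)$ equals the same sum, and Eq.~(\ref{fatou}) gives the matching lower bound.

For the time average, let $O_k=\cU c_kc_{-k}\cU^\dagger$. The expectation of $[H,O_k]$ is $-i$ times the time derivative of a bounded function, so its time average vanishes. By Eq.~(\ref{inter}) it equals $\av{[Z,c_kc_{-k}]}_{\eta(\tau)}+o(1)$. The contribution of $Z_0$ is $-2\omega_k\av{c_kc_{-k}}_{\eta(\tau)}$, and that of $Z-Z_0$ is at most $Ch^2\|\eta(\tau)\|_1^2$. Hence the time average of $\av{c_kc_{-k}}_{\eta(\tau)}$ in Eq.~(\ref{Dt}) tends to zero.

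We conclude that, \emph{for $g\in\cS\setminus\cE$ and the initial state $\Omega$,}
\begin{align}
\lim_{N\to\infty}\sup_\tau\av D_\tau&=D_*\equiv\sum_{k\ne0}\frac{g^2}{\epsilon_k(\epsilon_k+2g)},\label{sharp}\\
\lim_{N\to\infty}\lim_{T\to\infty}&\frac1T\int_0^T\av D_\tau\,d\tau=\frac{D_*}2.
\end{align}
These are the values of the linear theory, although here the time is sent to infinity first.

\subsection{Reversal of the current}\label{reversal}

Without a mirror mode, a bound on $D$ fixes both the size and the sign of the current. With a mirror mode, the whole condensate might tunnel from $q$ to $\bar q$. It is known that quasimomentum conservation restricts the coupling between flow states \cite{hallwood}, and oscillations between them have been seen numerically \cite{ac16}. Our estimates turn this selection rule into a statement about exact eigenstates.

Since $Z$ conserves $\cN$, we have $Z\Omega=\lambda_0\Omega$. The state $\Phi=U\Omega$ is the dressed quasiparticle vacuum. It tends to $B\Omega$, and $\av{N-N_q}_\Phi\to\sum_kv_k^2$. As $g\notin\cE_0$, the other eigenvalues of $Z$ on $\cF_\Lambda$ stay a finite distance from $\lambda_0$. By Eqs.~(\ref{inter}) and (\ref{trap}), every eigenvector of $H$ with energy within $N^{-2A}$ of $\lambda_0$ is therefore a combination of $\Phi$ and $\Pi\Phi$, up to $O(N^{-4})$. By the spectral theorem, each symmetry sector that contains such a combination also contains such an eigenvector. The quasimomenta of $\Phi$ and $\Pi\Phi$ are $Nq$ and $N\bar q$. For $g\in\cS\setminus\cE$ this leaves two cases.

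$1^{\rm o}$] \emph{If there is no mirror mode, or if $M$ does not divide $N(q-\bar q)$, then $H$ has an exact eigenvector $\Phi+O(N^{-4})$.} It carries the current $(2N/M)\sin p+O(1)$.

$2^{\rm o}$] \emph{Otherwise $H$ has two exact eigenvectors $(\Phi\pm\Pi\Phi)/\sqrt2+O(N^{-4})$, with a splitting $O(N^{-\infty})$.} To bound the splitting, repeat Sec.~\ref{normal} with any larger exponent $A'$. The new even and odd approximate eigenvectors have a common energy, and their overlaps with the exact ones tend to one. Both exact energies thus lie within $2N^{-2A'}$ of that energy. Unless the doublet is exactly degenerate, the current of $\Phi$ reverses completely, after a time longer than any power of $N$.

In case $1^{\rm o}$], with a mirror mode, the excited components of $\Omega$ could still tunnel. They could transfer quasimomentum to the quasiparticles through a neutral resonance. We now exclude this for odd $M$.

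For odd $M$, a neutral monomial of degree at most four that conserves quasimomentum is diagonal. Indeed, reversing one quasiparticle $k$ requires $2k\equiv0$, which is impossible. Reversing two, $k$ and $l$, requires $l\equiv-k$, which leaves $m$ unchanged. So $Z_2|m\rangle=\zeta_m|m\rangle$, with
\[
\zeta_m=\av{m|B^\dagger H_2B|m}
+\sum_{m'}\frac{|\av{m'|B^\dagger H_1B|m}|^2}{(m-m')\cdot E}.
\]
The sum runs over the finitely many $m'$ coupled to $m$, and $\zeta_m$ is meromorphic in $g$ near $\cS\cup\{0\}$.

For small $g$ the sum is $O(g^2)$. To see this, note that the amplitudes for splitting or merging quasiparticles are $O(g)$, while their denominators tend to plus or minus
\[
e_k+e_l-e_{k+l}=-8\sin\frac{\kappa_k}2\sin\frac{\kappa_l}2
\cos\Bigl(p+\frac{\kappa_k+\kappa_l}2\Bigr).
\]
This is not zero, because $2p+\kappa_k+\kappa_l$ is a multiple of $2\pi/M$ and $M$ is odd. The amplitudes for creating or destroying three quasiparticles are $O(g^2)$. Their denominators are at least of order $g$, since $E_k=e_k+g+O(g^2)$.

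The diagonal of $W$ in Eq.~(\ref{W}) is $(N^2-\sum_lN_l^2)/(2N)+(M-1)/2$. Reading off its term of order $1/N$, we obtain
\begin{equation}
\zeta_m=-\frac g2\Bigl(|m|^2+\sum_km_k^2\Bigr)+O(g^2).
\end{equation}
If $m$ is paired, and $m'\ne m$ has the same $s_k$, then $\sum_km_k'^2>\sum_km_k^2$. Hence $\zeta_m-\zeta_{m'}$ has only isolated zeros. We add this countable set of zeros to $\cE$.

For paired $m$, use Eq.~(\ref{width}) with $\lambda$ equal to the value of $Z_0+h^2Z_2$ on $|m\rangle$. The right side is $O(h^3)$, while the other eigenvalues of $Z_0+h^2Z_2$ on $\cF_R$ differ from $\lambda$ by at least a constant times $h^2$. So $\eta^m(\tau)$ stays within $O(h)$ of the span of $(|m\rangle,0)$ and $(0,|m\rangle)$. The second vector corresponds to the quasimomentum $N\bar q$ and cannot appear. Approximating $B^\dagger\Omega$ by finite sums, we see that the weight of $\eta(\tau)$ in the mirror copy tends to zero uniformly in $\tau$.

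In conclusion, \emph{for odd $M$, $g\in\cS\setminus\cE$, and the initial state $\Omega$,}
\begin{equation}
\inf_\tau\av{N_q}_\tau/N\to1
\end{equation}
\emph{as $N\to\infty$ through the values covered by case $1^{\rm o}$].} For even $M$ with a mirror mode we have not proved this last statement. The results are collected in Table~\ref{tab}.

\begin{table}
\caption{What a dynamically stable current retains for all times, for $g\notin\cE$ and large $N$. The size of the current is always retained. The reversal in the last row occurs unless the doublet is exactly degenerate.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & sign, state $\Phi$ & sign, state $\Omega$\\ \hline
no mirror mode & retained & retained\\
$M\nmid N(q-\bar q)$ & retained & retained if $M$ is odd\\
$M\mid N(q-\bar q)$ & reverses & not protected\\
\end{tabular}
\end{ruledtabular}
\end{table}

As an example, take three sites with $\theta=0$ and $q=1$. The thermodynamical criterion allows no persistent current in this ring \cite{par}. Here $\cS=(0,3/4)$. For almost every $g$ in this interval, and large $N$ not divisible by three, the pure condensate keeps its current forever, with $D_*=8g^2/(9-12g)$. In general, for $\theta=0$, every circulation other than $\pm M/4$ has a nonempty range $\cS$.

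\section{Conclusions}

For an isolated ring of condensates, and for all couplings outside a set of dimension zero, dynamical stability is necessary and sufficient for the depletion to stay bounded at all times. The restriction $|q|<M/4$ is therefore not a property of the isolated gas, although the thermodynamical criterion remains the relevant one when there is dissipation. The results hold at fixed $M$ and $g$, and the proof does not decide whether a prescribed $g$ belongs to $\cE$. Whether a pure condensate keeps its direction on an even ring with a mirror mode, and whether the doublet splitting can vanish, are left open.

\appendix*
\section{Number fluctuations}

We prove Eq.~(\ref{key}), assuming only that $\cos p\ne0$ and that $g$ lies in a compact interval. We begin with the classical ring. On the unit sphere of $\mathbb C^M$, let $\delta_j=M|z_j|^2-1$. The energy per atom corresponding to Eq.~(\ref{H}) is
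\[
\mathsf h=2\cos p-\sum_j(e^{i\theta}z^*_{j+1}z_j+{\rm c.c.})+\frac g{2M}\sum_j\delta_j^2 .
\]
A dot denotes the derivative along the flow $i\dot z_j=\partial\mathsf h/\partial z_j^*$. Let $\Delta(z)$ be the distance from $z$ to the set of plane waves with circulation $q$, or $\bar q$ if it exists, and arbitrary overall phase. We claim that
\begin{equation}
\Delta^2\le CF,\qquad
F=\mathsf h^2+\sum_j(\delta_j^2+\dot\delta_j^2+\ddot\delta_j^2).\label{rigid}
\end{equation}

Write $z_j=M^{-1/2}x_je^{i\vartheta_j}$ with $x_j\ge0$, and $\varphi_j=\vartheta_{j+1}-\vartheta_j-\theta$. Where all $x_j>0$, the equations of motion are
\begin{align*}
\dot\delta_j&=J_{j-1}-J_j,\qquad J_j=2x_jx_{j+1}\sin\varphi_j,\\
\dot\vartheta_j&=\frac{x_{j+1}\cos\varphi_j+x_{j-1}\cos\varphi_{j-1}}{x_j}-g\delta_j .
\end{align*}
At a zero of $F$, all $x_j=1$ and all $\sin\varphi_j$ are equal. The $|\cos\varphi_j|$ are then equal as well. They do not vanish, because $\mathsf h=0$ means $\sum_j\cos\varphi_j=M\cos p$. At such a point
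\[
\dot J_j=2\cos\varphi_j\,(\cos\varphi_{j+1}-\cos\varphi_{j-1}).
\]
These numbers are equal, since $\ddot\delta_j=0$, and their sum is zero. Hence $\cos\varphi_{j+1}=\cos\varphi_{j-1}$, and the signs of the cosines are constant or alternating. Alternating signs would give $\cos p=0$. So the $\varphi_j$ are all equal to $p$ or all equal to $-p$, that is, $\Delta=0$.

Near one of these plane waves we use the $\delta_j$ and the changes $y_j$ of the $\varphi_j$ as coordinates, modulo the overall phase. They satisfy $\sum_j\delta_j=\sum_jy_j=0$. To first order, $\delta=0$ implies $\dot\delta_j=2\cos p\,(y_{j-1}-y_j)$, which vanishes for all $j$ only if $y=0$. The map to $(\delta,\dot\delta)$ thus has an injective differential. This proves Eq.~(\ref{rigid}) near the zeros of $F$, and compactness proves it elsewhere.

To return to the quantum problem, let $\overline f$ be the average of $f(z)$ over the Husimi distribution of $\psi$. This is the probability measure on the sphere with density proportional to $|\av{z^{\otimes N}|\psi}|^2$. For multi-indices $\mathbf u,\mathbf v$ of the same degree $n$, the resolution of the identity by coherent states gives \cite{lnr}
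\[
\overline{z^{\mathbf u}z^{*\mathbf v}}
=\frac{\av{a^{\mathbf u}a^{\dagger\mathbf v}}_\psi}{(N+M)\cdots(N+M+n-1)} .
\]
Let $f$ be a polynomial invariant under the overall phase, and let $\hat f=f(a/\sqrt N,a^\dagger/\sqrt N)$, in any ordering. Each reordering costs $O(1/N)$ in norm. Hence $\overline f=\av{\hat f}_\psi+O(1/N)$, and $i[H,\hat f]$ is the operator associated with $\dot f$, up to $O(1/N)$. If $\|(H-\mu)\psi\|\le1/N$, it follows that
\begin{equation}
\overline{\dot f}=O(1/N),\qquad\overline{\mathsf h^2}=\mu^2/N^2+O(1/N).\label{stat}
\end{equation}
Moreover, $S\equiv\sum_j\overline{\delta_j^2}=2M\av W_\psi/N+O(1/N)$.

We apply the first relation in Eq.~(\ref{stat}) to $f=\delta_j\dot\delta_j$ and to $f=\dot\delta_j\ddot\delta_j-\delta_j\delta_j^{(3)}$, where the superscript counts time derivatives. This gives
\[
\overline{\dot\delta_j^2}=-\overline{\delta_j\ddot\delta_j}+O(1/N),\quad
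\overline{\ddot\delta_j^2}=\overline{\delta_j\delta_j^{(4)}}+O(1/N).
\]
All time derivatives of $\delta_j$ vanish on the plane waves, so they are bounded by $C\Delta$, as is $\delta_j$ itself. Averaging Eq.~(\ref{rigid}) and using the Cauchy-Schwarz inequality, we obtain
\[
\overline{\Delta^2}\le C\bigl(S\,\overline{\Delta^2}\bigr)^{1/2}+C\bigl(1/N+\mu^2/N^2\bigr),
\]
and therefore
\begin{equation}
\overline{\Delta^2}\le C\bigl(S+1/N+\mu^2/N^2\bigr).\label{last}
\end{equation}

Finally, $D/N=1-N_q/N$ if there is no mirror mode. Otherwise $D/N\le2(1-N_q/N)(1-N_{\bar q}/N)$, because $N_q+N_{\bar q}\le N$. In both cases the polynomial associated with the right side is at most $2\Delta^2$. Thus $\av D_\psi\le2N\overline{\Delta^2}+C$, and Eq.~(\ref{last}) gives Eq.~(\ref{key}).

\end{document}
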